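\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\qed}[1]{\mbox{}\hfill Q.E.D.#1\medskip}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\rS}{r\Sigma}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title{Mutual Stationarity at the $\aleph_n$ without Global Square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \textsc{Koepke} and \textsc{Welch} that
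mutual stationarity at the $\aleph_n$ in cofinality $\omega_1$ yields an inner
model with many measurable cardinals of high Mitchell order. The stationary sets
come from Fodor's lemma, and the contradiction is an infinite descending sequence
of mice. No square sequence is used, and the conclusion is somewhat stronger than
the original one.

\textbf{Theorem:} \emph{Suppose that all sequences of stationary sets
$S_n\subseteq\Cof(\omega_1)\cap\aleph_n$, $1<n<\omega$, are mutually stationary.
Then there is an inner model $W$ such that, for all large $n$ and all $\alpha$ in
a club subset of $\aleph_n$: if $\cf(\alpha)>\omega$ then $\alpha$ is regular in
$W$, and if $\omega<\cf(\alpha)\le\omega_{n-2}$ then $\alpha$ has Mitchell order
at least $\cf(\alpha)$ in $W$.}
\end{abstract}

\section{Introduction}

Mutual stationarity is the analogue of stationarity for singular cardinals due to
\textsc{Foreman} and \textsc{Magidor} \cite{FM}. This paper concerns the lower
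bound for its consistency strength at the $\aleph_n$. We write $\Cof(\mu)$ for
the class of ordinals of cofinality $\mu$ and $o(\kappa)$ for the Mitchell order
of $\kappa$. Cofinalities, stationarity and the cardinals $\omega_n=\aleph_n$ are
those of $V$ unless another model is named.

\begin{definition}
Let $(\kappa_n)_n$ be an increasing $\omega$-sequence of regular cardinals. Sets
$S_n\subseteq\kappa_n$ are \emph{mutually stationary} if each structure in a
countable language whose domain includes $\sup_n\kappa_n$ has an elementary
substructure $X$ with $\sup(X\cap\kappa_n)\in S_n$ for all $n$.
\end{definition}

\begin{definition}
$\MS((\kappa_n)_n,\mu)$ says that any sequence of stationary sets
$S_n\subseteq\Cof(\mu)\cap\kappa_n$ is mutually stationary.
\end{definition}

For $\mu=\omega$ this is a theorem of ZFC, while for $\mu=\omega_1$ it fails in
$L$ \cite{FM}. \textsc{Schindler} \cite{Sch} carried the counterexample over to
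core models. The existence of some sequence with $\MS((\kappa_n)_n,\omega_1)$ is
equiconsistent with a measurable cardinal \cite{CFM,KW06}, and one measurable
suffices even for $\aleph_3,\aleph_5,\aleph_7,\dots$ \cite{Ko}. For the sequence
of all the $\aleph_n$, $n>1$, \textsc{Ben-Neria} \cite{BN} proved consistency
from infinitely many supercompact cardinals, and \textsc{Koepke} and
\textsc{Welch} \cite{KW} proved the following lower bound.

\begin{theorem}[Koepke--Welch]\label{KW}
Assume $\MS((\aleph_n)_{1<n<\omega},\omega_1)$. Then there are an inner model $W$
and $2<k<\omega$ such that for each $n>k$:
\begin{enumerate}
\item[(i)] stationarily many $\alpha<\aleph_n$ are measurable in $W$ with
$o^W(\alpha)\ge\omega_{n-2}$;
\item[(ii)] the $W$-singular ordinals in $\Cof(\omega_{n-2})\cap\aleph_n$ form a
non-stationary set.
\end{enumerate}
\end{theorem}

The order in (i) appears as an equality in \cite[Theorem 1.4]{KW}, and as an
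inequality in \cite[Theorem 4.2]{KW}, which is the form proved there.
Remark~\ref{exact} below gives equality too. We shall prove the next theorem,
which contains both Theorem~\ref{KW} and its version for cofinality $\omega_l$
\cite[Corollary 1.5]{KW}.

\begin{theorem}\label{main}
Let $1\le l<\omega$ and assume $\MS((\aleph_n)_{l<n<\omega},\omega_l)$. Then there
are an inner model $W$ and $k<\omega$ such that each $\omega_n$ with $n>k$ has a
club subset $D_n$ with the following properties.
\begin{enumerate}
\item[(a)] If $\alpha\in D_n$ and $\cf(\alpha)\ge\omega_l$, then $\alpha$ is
regular in $W$.
\item[(b)] If $\alpha\in D_n$ and $\omega_l\le\cf(\alpha)\le\omega_{n-2}$, then
$\alpha$ is measurable in $W$ and $o^W(\alpha)\ge\cf(\alpha)$.
\end{enumerate}
If no inner model has a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$, then $W$
may be taken to be the core model $K$.
\end{theorem}

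As in \cite{KW}, regularity in $K$ is converted into Mitchell order by the
covering theorem of \textsc{Mitchell} \cite{Mi}. The form below is due to
\textsc{Cox} \cite[Theorem 1]{Cox}; see also \cite{MiSc}. We use it only to
deduce (b) from (a).

\begin{theorem}[Covering]\label{cover}
Assume that no inner model has a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$.
If $\alpha>\omega_2$ is regular in $K$ and $\omega<\cf(\alpha)<|\alpha|$, then
$\alpha$ is measurable in $K$ and $o^K(\alpha)\ge\cf(\alpha)$.
\end{theorem}

The proof in \cite{KW} first constructs a global $\square$ sequence in $K$, with
estimates for its order types, and uses those order types to define the sets
$S_n$. It then coiterates $K$ with the collapse of a witness $X$, shows that the
collapse does not move, lifts the iterates back to levels of $K$, and tracks the
order types through these operations.

Our proof has none of these steps. A $K$-singular $\alpha<\omega_n$ is
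singularised over a least level of $K$. The theory of that level, with parameters
restricted to $\omega_{n-2}$ and the top part of the standard parameter, has only
$\omega_{n-1}$ possible values. We let $S_n$ be a stationary set on which it is
constant, and put the constant value into $X$. We then pull the level belonging
to $\sup(X\cap\omega_n)$ \emph{down} along $X$. The result is a mouse, because it
embeds into a level of $K$. Each of these mice contains its own restricted theory
as an element, but does not contain the theories that code the earlier ones.
Comparing them with each other shows that they form a descending sequence.

Several ingredients are borrowed. Classifying ordinals by their singularising
levels in order to refute mutual stationarity is the method of \cite{FM,Sch}. Our
singularising mice are a variant of the singularising structures of \cite{JZ,KW},
and reflecting them by interpolation goes back to \textsc{Jensen}'s proof of
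$\square$ \cite{Je}. Lemma~\ref{wf} is the argument of the Dodd--Jensen lemma
with a parameter carried along. The elementary closure properties of $X$ are well
known (see \cite{Ba}, \cite{KW} and \cite[\S2]{ACW}). The two reductions at the
end of Section 4 have counterparts in \cite[\S3]{ACW}. That paper and \cite{Ad}
treat sequences of varying cofinality, again by coiterating $K$ with a collapse.
The contribution here is the choice of the $S_n$ and the descent argument.

Section 2 states the textbook fine structure that we need. Section 3 develops
singularising mice, and Section 4 proves Theorem~\ref{main}.

\section{Fine structural background}

Until the proof of Theorem~\ref{main} at the end of Section 4, we assume that no
inner model has a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$. We use the fine
structure and indexing of \cite{MS,St}. We write $M|\nu$ for the level of $M$ of
height $\nu$, and $M\|\nu$ for that level without its top extender. Every
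extender on the sequence of $K$ is generated by a normal measure, and we consider
only premice with this property. Their normal iterations are linear, and:
\begin{quote}
$(*)$ If $M|\nu$ is active with critical point $\kappa$, then
$(\kappa^+)^{M|\nu}$ is the largest cardinal of $M|\nu$. If also $\nu\in M$, then
$\nu$ is not a cardinal of $M$.
\end{quote}

A premouse will come with a degree: in a pair $(M,m)$, the premouse $M$ is
$m$-sound. We write $(N,j)\trianglelefteq(M,m)$ if $N$ is a proper initial
segment of $M$, or if $N=M$ and $j\le m$. As usual, $\rS_{m+1}$ formulae may
mention the parameter $u_m(M)$ that records the lower levels of fine structure.
A \emph{near $m$-embedding} is $\rS_{m+1}$-elementary in this language, and maps
ordinals below $\rho_m$ to ordinals below $\rho_m$. Every $m$-embedding is a near
$m$-embedding.

Let $h^M$ be the uniformly defined $\rS_{m+1}$ Skolem function of $M$; the degree
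will be clear from the context. For a set $Y$ and a finite set $p$ of ordinals of
$M$, put $\Seq(Y)=\omega\times Y^{<\omega}$ and
\begin{align*}
\Hull^M(Y,p)&=\{h^M(x,p)\mid x\in\Seq(Y)\},\\
\Th^M(Y,p)&=\{(\varphi,\vec\xi\,)\mid \varphi\text{ is }\rS_{m+1},\
\vec\xi\in Y^{<\omega},\ M\models\varphi(\vec\xi,p)\}.
\end{align*}
When $\lambda$ is an infinite cardinal of $M$, we regard $\Th^M(\lambda,p)$ as a
subset of $\lambda$. Finite sets of ordinals are wellordered by
$p<^*q\iff\max(p\triangle q)\in q$. A \emph{singularising function} for $\alpha$
is a map from a bounded subset of $\alpha$ cofinally into $\alpha$.

An \emph{iteration} of $(M,m)$ is normal and $m$-maximal, and a \emph{drop} is a
drop in model or degree. We call $(M,m)$ a \emph{mouse} if every stack of
iterations on it has only finitely many drops and only wellfounded models,
including direct limits. Between the rounds of a stack one may pass to a proper
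initial segment, and this counts as a drop. The levels of $K$ are sound, and are
mice in every degree.

The following four facts are standard. For the first see \cite[\S\S2,\,5]{MS},
\cite[\S4.1]{St}, \cite{SSZ} and \cite[\S2]{Schl}.

\begin{fact}[Hulls and copying]\label{hulls}
Let $(M,m)$ be a mouse.
\begin{enumerate}
\item[(a)] Let $\sigma:P\to M$ invert the transitive collapse of $\Hull^M(Y,p)$.
Then $P$ is an $m$-sound premouse, $\sigma$ is a near $m$-embedding, and
$\rho_m(P)=\ot(\ran(\sigma)\cap\rho_m(M))$.
\item[(b)] If an $m$-sound premouse $P$ has a near or weak $m$-embedding into
$M$, then $(P,m)$ is a mouse.
\item[(c)] A near $m$-embedding $\pi:P\to M$ copies an iteration of $(P,m)$ with
last model $(Q,k)$ to an iteration of $(M,m)$ with last model $(Q^*,k)$, and
yields a near $k$-embedding $\pi^*:Q\to Q^*$. The two iterations drop at the same
stages. If they do not drop, then $\pi$ and $\pi^*$ commute with the iteration
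maps.
\end{enumerate}
\end{fact}

Let $M$ be $m$-sound, let $p\subseteq\rho_m(M)$ be finite, and let $\nu\in p$. A
\emph{witness} for $\nu$ is a pair $(N,r)\in M$, with $N\supseteq\nu$ an
$m$-sound premouse and $r$ a finite set of ordinals of $N$, such that
$\Th^M(\nu,p\setminus(\nu+1))\subseteq\Th^N(\nu,r)$. We call $p$ \emph{solid} if
each $\nu\in p$ has a witness. These are the generalised witnesses of
\cite[\S1.12]{Z} and \cite[\S7]{SZ}.

\begin{fact}[Solidity]\label{solid}
\mbox{}
\begin{enumerate}
\item[(a)] Being a witness is an $r\Pi_{m+1}$ property, so near $m$-embeddings
preserve it in both directions.
\item[(b)] If $\nu\in p$ has a witness, then
$\Th^M(\nu,p\setminus(\nu+1))\in M$.
\item[(c)] If $M$ is a level of $K$, then its standard parameter $p_{m+1}(M)$ is
solid.
\end{enumerate}
\end{fact}

\begin{fact}[Interpolation]\label{interp}
Let $M$ be $m$-sound and let $\alpha\le\rho_m(M)$ be an uncountable regular
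cardinal of $M$, with $\alpha\in M$. If $m>0$, assume that $\alpha$ has no
singularising function that is boldface $\rS_m$ over $M$. Let $\theta$ be regular
and $M,\alpha\in Z\prec H_\theta$. Let $\pi:\bar M\to M$ invert the collapse of
$Z\cap M$, and put $\bar\alpha=\pi^{-1}(\alpha)$ and $\beta=\sup(Z\cap\alpha)$.

Then there are an $m$-sound premouse $P$, an $m$-embedding $\tau:\bar M\to P$ and
a weak $m$-embedding $\sigma:P\to M$ such that
\[
\sigma\circ\tau=\pi,\qquad \tau(\bar\alpha)=\beta\le\rho_m(P),\qquad
\sigma\res\beta=\mathrm{id},
\]
and each element of $P$ is $\rS_{m+1}$ definable from members of
$\beta\cup\ran(\tau)$.
\end{fact}

Here $P$ is the $m$-ultrapower of $\bar M$ by $\pi\res(\bar M\|\bar\alpha)$,
formed from functions with domain bounded in $\bar\alpha$, and
$\sigma(\tau(f)(\xi))=\pi(f)(\xi)$. See \cite[\S3.6]{Z} or \cite[\S2]{MSS}. For
general extenders such an ultrapower can fail to be a premouse. This happens when
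$m=0$, $\bar M$ is active with critical point $\kappa$, and $\tau$ is
discontinuous at $(\kappa^+)^{\bar M}$. In our setting $(*)$ gives
$(\kappa^+)^{\bar M}\ge\bar\alpha$, so $\tau$ is continuous there.

For the last fact see \cite[\S\S4,\,6,\,7]{MS} or \cite[\S\S2,\,3]{St}.

\begin{fact}[Iteration and comparison]\label{comp}
\mbox{}
\begin{enumerate}
\item[(a)] Consider a non-trivial iteration with last model $(Q,k)$ and all
critical points $\ge\lambda$. Let $(N,k)$ be the structure to which its last drop
leads, or its first model if there is no drop. Then the iteration map $N\to Q$ is
a $k$-embedding which is the identity on $\lambda$, and $\lambda<\rho_k(Q)$.
Moreover $N$ and $Q$ have the same subsets of $\lambda$, and the same boldface
$\rS_{k+1}$ subsets of $\lambda$. In particular, each subset of $\lambda$ in $Q$
belongs to the first model.
\item[(b)] The coiteration of two mice terminates, with last models $(Q,k)$ and
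$(Q',k')$ say. Either the first side does not drop and
$(Q,k)\trianglelefteq(Q',k')$, or the second side does not drop and
$(Q',k')\trianglelefteq(Q,k)$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{nonew}
Let $(Q,k)$ be the last model of an iteration of the mouse $(M,m)$ with all
critical points $\ge\lambda$, where $\lambda\in M$. Let
$(N,j)\trianglelefteq(Q,k)$, and suppose that the iteration drops or that
$(N,j)\ne(Q,k)$. Suppose also that $\lambda<\rho_m(M)$ or $j=m$. Then every
$A\subseteq\lambda$ that is boldface $\rS_{j+1}$ over $N$ belongs to $M$.
\end{lemma}

\pf If $N\ne Q$, then $A\in Q$, so $A\in M$ by Fact~\ref{comp}(a).

Next let $N=Q$ and $j<k$. Then $\lambda<\rho_k(Q)$: for a non-trivial iteration
this is Fact~\ref{comp}(a), and for the trivial one it is our last hypothesis,
since $j<k=m$. As $A$ is boldface $\rS_k$ over $Q$, again $A\in Q$ and so
$A\in M$.

Finally let $(N,j)=(Q,k)$, so that the iteration drops. Then $A$ is boldface
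$\rS_{j+1}$ over the structure $(N^*,j)$ to which the last drop leads. This pair
is a proper initial segment of an earlier model, so the first two cases apply to
the iteration up to that model. \qed{}

\section{Singularising mice in $K$}

\begin{definition}\label{sing}
Let $(M,m)$ be a mouse and let $\beta\in M$ be an uncountable regular cardinal of
$M$ with $\beta\le\rho_m(M)$. Let $\lambda$ be the largest cardinal of $M$ below
$\beta$ if there is one, and let $\lambda=\beta$ otherwise. We call
$s=(M,m,p,\beta)$ a \emph{singularising mouse} if
\begin{enumerate}
\item[(a)] $p$ is a finite subset of $[\lambda,\rho_m(M))$ and is solid in $M$;
\item[(b)] $M=\Hull^M(\lambda,p)$;
\item[(c)] for some $\delta<\beta$, the set $\Hull^M(\delta,p)\cap\beta$ is
cofinal in $\beta$.
\end{enumerate}
We write $\lambda_s$ for $\lambda$, and say that $s$ is \emph{over $K$} if
$M\|\beta=K\|\beta$.
\end{definition}

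We order these objects by the mouse order, using the parameter to break ties.

\begin{definition}\label{order}
Let $s=(M,m,p,\beta)$ and $s'=(M',m',p',\beta')$ be singularising mice. Then
$s'\lhd s$ if there are an iteration of $(M,m)$ with last model $(Q,k)$, a pair
$(N,m')\trianglelefteq(Q,k)$, and a near $m'$-embedding $j:M'\to N$ such that
either
\begin{enumerate}
\item[(i)] the iteration drops, or $(N,m')\ne(Q,k)$; or
\item[(ii)] clause (i) fails and $j(p')<^*i(p)$, where $i:M\to Q$ is the
iteration map.
\end{enumerate}
\end{definition}

\begin{lemma}\label{wf}
There is no sequence $(s_n)_{n<\omega}$ with $s_{n+1}\lhd s_n$ for all $n$.
\end{lemma}

\pf Suppose $s_n=(M_n,m_n,p_n,\beta_n)$ were such a sequence. We build a stack on
$(M_0,m_0)$ whose $n$th round starts at a pair $(N_n,m_n)$, together with near
$m_n$-embeddings $\pi_n:M_n\to N_n$. Let $N_0=M_0$ and $\pi_0=\mathrm{id}$.

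Given $\pi_n$, take an iteration of $M_n$ and $Q,N,j$ witnessing
$s_{n+1}\lhd s_n$. The $n$th round is the copy of this iteration by $\pi_n$, with
final copy map $\pi^*:Q\to Q^*$. Let $N_{n+1}=\pi^*(N)$, where $\pi^*(Q)$ means
$Q^*$, and let $\pi_{n+1}=\pi^*\circ j$.

Each use of clause (i) adds a drop to the stack. So clause (ii) holds for all
large $n$, and the stack has a wellfounded direct limit. For these $n$, the map
$i_n:N_n\to N_{n+1}$ of the stack satisfies
$\pi_{n+1}(p_{n+1})<^*i_n(\pi_n(p_n))$ by Fact~\ref{hulls}(c). The images of the
$\pi_n(p_n)$ in the direct limit are therefore $<^*$-descending, which is
impossible. \qed{}

The next lemma contains the only comparison argument in the paper.

\begin{lemma}\label{key}
Let $s=(M,m,p,\beta)$ and $s'=(M',m',p',\beta')$ be singularising mice, and let
$\lambda=\lambda_s$. Suppose that $M\|\beta=M'\|\beta$, that $\beta$ is regular
in $M'$, and that either $\beta<\beta'$, or $\beta=\beta'$ and $m=m'$. Put
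$A=\Th^M(\lambda,p)$. Then
\begin{enumerate}
\item[(a)] $A\notin M'$;
\item[(b)] either $s'\lhd s$, or $m=m'$ and $A=\Th^{M'}(\lambda,p')$.
\end{enumerate}
\end{lemma}

\pf (a) Suppose first that $\lambda<\beta$. Since $M=\Hull^M(\lambda,p)$, the
diagonal argument gives $A\notin M$. By acceptability every subset of $\lambda$
in $M'$ lies in $M'\|\beta=M\|\beta$, so $A\notin M'$.

Suppose now that $\lambda=\beta$, and take $\delta$ as in
Definition~\ref{sing}(c). The function
\[
\{(x,\eta)\mid x\in\Seq(\delta),\ \eta<\beta,\ \eta=h^M(x,p)\}
\]
can be read off from $A$, and its range is cofinal in $\beta$. As $\beta$ is
regular in $M'$, again $A\notin M'$.

(b) Coiterate $(M,m)$ with $(M',m')$, obtaining last models $(Q,k)$ and
$(Q',k')$. By $(*)$, neither $M$ nor $M'$ has an extender indexed at $\beta$. So
all indices used exceed $\beta$, and $\beta$ remains a cardinal in all the
models. By $(*)$ again, each extender used has a critical point $\kappa$ with
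$\beta\le\kappa^+$, as computed in the level at which it is indexed. Hence all
critical points are $\ge\lambda$. By Fact~\ref{comp}(b) there are three cases.

\emph{Case 1.} The $M'$ side does not drop, $(Q',m')\trianglelefteq(Q,k)$, and
either the $M$ side drops or these pairs differ. Then $s'\lhd s$ by clause (i).

\emph{Case 2.} The $M$ side does not drop, $(Q,m)\trianglelefteq(Q',k')$, and
either the $M'$ side drops or these pairs differ. Then $A$ is boldface
$\rS_{m+1}$ over $Q$. Also, either $\lambda\le\beta<\beta'\le\rho_{m'}(M')$ or
$m=m'$. So Lemma~\ref{nonew}, applied to the $M'$ side, gives $A\in M'$. This
contradicts (a).

\emph{Case 3.} Neither side drops, $Q=Q'$ and $m=m'$. Let $i:M\to Q$ and
$j:M'\to Q$ be the iteration maps. Then $A=\Th^Q(\lambda,i(p))$.

If $j(p')<^*i(p)$, then $s'\lhd s$ by clause (ii). If $j(p')=i(p)$, then
$A=\Th^{M'}(\lambda,p')$.

It remains to rule out $i(p)<^*j(p')$. In that case let $\nu\in j(p')$ be the
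largest ordinal at which the two sets differ, and let
$q=j(p')\setminus(\nu+1)$. We have $\nu\ge\lambda_{s'}\ge\lambda$ and
$i(p)=(i(p)\cap\nu)\cup q$. So $A$ can be read off from $\Th^Q(\nu,q)$ and the
finite set $i(p)\cap\nu$. By Fact~\ref{solid}, $j(p')$ is solid in $Q$ and
$\Th^Q(\nu,q)\in Q$. Hence $A\in Q$, and so $A\in M'$, contradicting (a). \qed{}

\begin{corollary}\label{unique}
For each $\beta$ and $m$ there is at most one singularising mouse
$(M,m,p,\beta)$ over $K$.
\end{corollary}

\pf Let $s=(M,m,p,\beta)$ and $s'=(M',m,p',\beta)$ be two of them. Then
$\lambda_s=\lambda_{s'}=\lambda$, say. By Lemma~\ref{wf} we cannot have both
$s'\lhd s$ and $s\lhd s'$. Applying Lemma~\ref{key} in both directions therefore
gives $\Th^M(\lambda,p)=\Th^{M'}(\lambda,p')$. By Definition~\ref{sing}(b), the
map $h^M(x,p)\mapsto h^{M'}(x,p')$, for $x\in\Seq(\lambda)$, is an isomorphism of
$M$ with $M'$ taking $p$ to $p'$. So $s=s'$. \qed{}

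\begin{lemma}\label{down}
For each singularising mouse $s=(M,m,p,\beta)$ there is a finite set
$a\subseteq\beta$ with the following property. If $a\subseteq Y\subseteq\beta$
and $\sigma:P\to M$ inverts the collapse of $\Hull^M(Y,p)$, then
$\beta\in\ran(\sigma)$ and $(P,m,\sigma^{-1}(p),\sigma^{-1}(\beta))$ is a
singularising mouse.
\end{lemma}

\pf By Definition~\ref{sing}(b), we may choose $a$ so that $\Hull^M(a,p)$
contains $\beta$, $\lambda=\lambda_s$, an ordinal $\delta$ as in
Definition~\ref{sing}(c), and a witness for each member of $p$.

By Fact~\ref{hulls}, $(P,m)$ is a mouse, and the requirements on $\beta$,
$\lambda$ and $\rho_m$ pass to $P$. Solidity passes to $P$ by
Fact~\ref{solid}(a). Clauses (b) and (c) of Definition~\ref{sing} say
\[
\forall y\,\exists x\in\Seq(\lambda)\ \bigl(y=h(x,p)\bigr),\qquad
\forall\eta<\beta\,\exists x\in\Seq(\delta)\ \bigl(\eta<h(x,p)<\beta\bigr).
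\]
Each is a universal quantifier followed by an $\rS_{m+1}$ formula, so each passes
down to $P$. \qed{}

We now find singularising mice among the levels of $K$. For $n\ge1$, call
$\alpha\in(\omega_{n-1},\omega_n)$ \emph{suitable} if $K|\alpha$ is passive and
$K\|\alpha\prec K\|\omega_n$.

\begin{lemma}\label{exist}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] The suitable ordinals contain a club in $\omega_n$.
\item[(b)] If $\alpha$ is suitable and singular in $K$, there is a singularising
mouse $s_\alpha=(M,m,p,\alpha)$ such that $M$ is a level of $K$ and, if $m>0$, no
singularising function for $\alpha$ is boldface $\rS_m$ over $M$.
\end{enumerate}
\end{lemma}

\pf (a) Elementarity holds on a club, so we need only arrange passivity. If
$\omega_n$ is a limit cardinal of $K$, then club many $\alpha<\omega_n$ are
cardinals of $K$, and these are not indices.

Otherwise $\omega_n=(\lambda^+)^K$ for a cardinal $\lambda$ of $K$. Suppose that
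$K\|\alpha\prec K\|\omega_n$ and that $K|\alpha$ is active with critical point
$\kappa$. Then $\lambda$ is the largest cardinal of $K|\alpha$, so
$\lambda=(\kappa^+)^K$ by $(*)$. Thus $\kappa$ does not depend on $\alpha$, and
$\alpha$ indexes a total measure on $\kappa$ in $K$. These measures increase in
Mitchell order with their indices, and $o^K(\kappa)<(\kappa^{++})^K=\omega_n$. So
such $\alpha$ are bounded in $\omega_n$.

(b) Let $M$ be the least level of $K$ of height $\ge\alpha$ over which a
singularising function for $\alpha$ is definable from parameters. Since
$K|\alpha$ is passive and satisfies replacement, $\alpha\in M$. By minimality,
$\alpha$ is regular in $M$. Let $m$ be least such that some singularising
function $f$ for $\alpha$ is boldface $\rS_{m+1}$ over $M$. Then
$\alpha\le\rho_m(M)$, for otherwise $m>0$ and soundness gives a boldface $\rS_m$
map from a subset of $\rho_m(M)$ onto $\alpha$.

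Define $\lambda$ from $M$ and $\alpha$ as in Definition~\ref{sing}. We claim that
$\rho_{m+1}(M)\le\lambda$. If $\lambda=\alpha$, this holds because $f\notin M$.
If $\lambda<\alpha$, combine $f$ with the least surjections $\lambda\to\eta$ in
$M$, for $0<\eta<\alpha$. This gives a boldface $\rS_{m+1}$ map from a subset of
$\lambda$ onto $\alpha$, and hence one onto
$\mathcal P(\lambda)\cap M\subseteq M\|\alpha$. Diagonalising proves the claim.

Put $p=p_{m+1}(M)\setminus\lambda$. Clauses (a) and (b) of Definition~\ref{sing}
hold because $M$ is solid and sound. By clause (b), $f$ is $\rS_{m+1}$ in $p$ and
finitely many ordinals below $\alpha$. Any $\delta<\alpha$ above these ordinals
and above the domain of $f$ satisfies clause (c). \qed{}

\begin{lemma}\label{reflect}
Let $s_\alpha=(M,m,p,\alpha)$ be as in Lemma~\ref{exist}(b), let $\theta$ be
regular and $s_\alpha\in Z\prec H_\theta$, and put $\beta=\sup(Z\cap\alpha)$.
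Then there is a singularising mouse $(P,m,q,\beta)$ over $K$ such that, for all
$x\in\Seq(Z\cap\alpha)$ and $\eta\in Z\cap\alpha$,
\[
\eta=h^M(x,p)\ \Longrightarrow\ \eta=h^P(x,q).
\]
\end{lemma}

\pf Take $\pi,\bar M,\bar\alpha,P,\tau,\sigma$ as in Fact~\ref{interp}, and put
$\bar p=\pi^{-1}(p)$ and $q=\tau(\bar p)$. By Fact~\ref{hulls}(b), $(P,m)$ is a
mouse. Since $\sigma\res\beta=\mathrm{id}$ and $\sigma(\beta)=\alpha$, we have
$P\|\beta=M\|\beta=K\|\beta$. Also $\tau$ agrees with $\pi$ on $\bar\alpha$. As
both maps are $\rS_{m+1}$-elementary, the displayed implication follows.

The map $\pi$ is fully elementary, so $(\bar M,m,\bar p,\bar\alpha)$ satisfies
Definition~\ref{sing}. The requirements on $\beta$ and clause (a) pass upward
under $\tau$. So does clause (c), because $\tau$ maps $\bar\alpha$ cofinally into
$\beta$.

For clause (b), note that $\ran(\tau)\subseteq\Hull^P(\beta,q)$. Hence
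$P=\Hull^P(\beta,q)$ by Fact~\ref{interp}. This suffices if $\beta$ is a limit
cardinal of $P$. If $\beta=(\lambda^+)^P$, then $\Hull^P(\lambda,q)$ includes
$\ran(\tau)$. So it contains $\lambda$, cofinally many $\eta<\beta$, and a
surjection $\lambda\to\eta$ for each such $\eta$. It therefore includes $\beta$,
and is all of $P$. \qed{}

\section{From mutual stationarity to measurable cardinals}

The following is the main step.

\begin{theorem}\label{core}
Assume that no inner model has a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$.
Let $1\le l<\omega$ and assume $\MS((\aleph_n)_{l<n<\omega},\omega_l)$. Then for
all but finitely many $n$, the $K$-singular ordinals in
$\Cof(\omega_l)\cap\omega_n$ form a non-stationary set.
\end{theorem}

\pf Suppose not. By Lemma~\ref{exist}(a) there is an infinite set $I$ of integers
$n>l$, no two of them consecutive, for which the suitable $K$-singular ordinals
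in $\Cof(\omega_l)\cap\omega_n$ are stationary. For $n\in I$ and each such
$\alpha$, let $s_\alpha=(M_\alpha,m_\alpha,p_\alpha,\alpha)$ be given by
Lemma~\ref{exist}(b). Let $a_\alpha\subseteq\alpha$ be the finite set that
Lemma~\ref{down} provides for $s_\alpha$, and put
\[
t_\alpha=\Th^{M_\alpha}(\omega_{n-2},p_\alpha).
\]
This is a subset of $\omega_{n-2}$ in $K$. By acceptability it lies in
$K\|\omega_{n-1}$, a set of size $\omega_{n-1}$. By Fodor's lemma there is
therefore a stationary set $S_n$ of such $\alpha$ on which $a_\alpha$ and
$t_\alpha$ take constant values $a^n$ and $t^n$. For $n>l$ outside $I$, let
$S_n=\Cof(\omega_l)\cap\omega_n$.

For $\beta<\aleph_\omega$ and $m<\omega$, let $F(\beta,m)$ be the singularising
mouse $(P,m,q,\beta)$ over $K$, if there is one. This is well defined by
Corollary~\ref{unique}, and $F\in H_\theta$ for $\theta=\aleph_{\omega+1}$. By
mutual stationarity there is $X\prec H_\theta$ containing $F$,
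$K\|\aleph_\omega$ and all the $\omega_n$, $a^n$ and $t^n$, such that
\[
\alpha_n=\sup(X\cap\omega_n)\in S_n\qquad\text{for all }n>l.
\]
We may assume that $\omega_l\subseteq X$. Indeed, we can replace $X$ by the
elementary substructure $\{f(\xi)\mid f\in X,\ \xi<\omega_l\}$. This does not
change $\alpha_n$, since $\sup(f[\omega_l]\cap\omega_n)\in X\cap\omega_n$ for
each function $f\in X$ and each $n>l$.

\medskip
(1) \emph{If $n>l$ and $\beta<\alpha_n$ is a limit point of $X$ of cofinality
$\omega$, then $\beta\in X$.}

Proof: Suppose not, and let $\gamma$ be the least ordinal of $X$ above $\beta$.
Then $\gamma$ is a limit ordinal below $\omega_n$, so $\cf(\gamma)=\omega_j$ for
some $j<n$. Take an increasing cofinal map $c:\omega_j\to\gamma$ in $X$. Then
$c[X\cap\omega_j]$ is cofinal in $X\cap\gamma$, and so in $\beta$. If $j\le l$,
then $\omega_j\subseteq X$ and so $\beta=\gamma$. If $j>l$, then
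$\cf(\beta)=\cf(\alpha_j)=\omega_l$. Both are contradictions. \qed{(1)}

This is where we need mutual stationarity at all the $\aleph_n$ beyond some
point, and not only along a subsequence.

For $n\in I$, write $s_{\alpha_n}=(M_n,m_n,p_n,\alpha_n)$ and put
\[
H_n=\Hull^{M_n}(X\cap\alpha_n,\,p_n).
\]

(2) \emph{$H_n\cap\alpha_n=X\cap\alpha_n$.}

Proof: Clearly $X\cap\alpha_n\subseteq H_n$. Conversely, let
$\eta=h^{M_n}(x,p_n)<\alpha_n$ with $x\in\Seq(X\cap\alpha_n)$. Choose a countable
$Z\prec H_\theta$ containing $s_{\alpha_n}$, $X\cap\alpha_n$, $x$ and $\eta$, and
put $\beta=\sup(Z\cap\alpha_n)$. Then $\beta$ is a limit point of $X$ of
cofinality $\omega$. Since $\cf(\alpha_n)>\omega$, we have $\beta<\alpha_n$. So
$\beta\in X$ by (1).

By Lemma~\ref{reflect}, $F(\beta,m_n)=(P,m_n,q,\beta)$ exists and
$\eta=h^P(x,q)$. But $F(\beta,m_n)$ and $x$ belong to $X$. Hence $\eta\in X$.
\qed{(2)}

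(3) \emph{$H_n\cap K\|\alpha_n=X\cap K\|\omega_n$.}

Proof: Let $e:\omega_n\to K\|\omega_n$ be the enumeration of $K\|\omega_n$ in its
canonical order. Then $e\in X$, so $X\cap K\|\omega_n=e[X\cap\alpha_n]$. As
$\alpha_n$ is suitable, $e\res\alpha_n$ is the corresponding enumeration of
$K\|\alpha_n$, and is definable over $K\|\alpha_n$ without parameters. Since
$a^n\subseteq X$, we have $\alpha_n\in H_n$, and therefore $e\res\alpha_n\in H_n$.
So $H_n\cap K\|\alpha_n=e[H_n\cap\alpha_n]$. Now apply (2). \qed{(3)}

Put $\beta_j=\ot(X\cap\omega_j)$ for $j<\omega$. For $n\in I$, let
$\sigma_n:P_n\to M_n$ invert the collapse of $H_n$, and let
$q_n=\sigma_n^{-1}(p_n)$. By (2), $\sigma_n(\beta_n)=\alpha_n$, and
$\sigma_n(\beta_j)=\omega_j$ for $j<n$. Since $a^n\subseteq X\cap\alpha_n$,
Lemma~\ref{down} shows that
\[
\bar s_n=(P_n,m_n,q_n,\beta_n)
\]
is a singularising mouse.

\medskip
(4) \emph{$\Th^{P_n}(\beta_{n-2},q_n)\in P_n$.}

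Proof: Since $\alpha_n\in S_n$, we have $\Th^{M_n}(\omega_{n-2},p_n)=t^n$. This
set lies in $X\cap K\|\omega_n$, and hence in $H_n$ by (3). As $\sigma_n$ is
$\rS_{m_n+1}$-elementary, $\Th^{P_n}(\beta_{n-2},q_n)=\sigma_n^{-1}(t^n)$.
\qed{(4)}

(5) \emph{If $n<n'$ are in $I$, then $\bar s_{n'}\lhd\bar s_n$.}

Proof: By (3), both $P_n\|\beta_n$ and $P_{n'}\|\beta_n$ are the transitive
collapse of $X\cap K\|\omega_n$. The ordinal $\beta_n<\beta_{n'}$ is regular in
$P_{n'}$, because $\sigma_{n'}(\beta_n)=\omega_n$. So Lemma~\ref{key} applies to
$\bar s_n$ and $\bar s_{n'}$. Let $\lambda=\lambda_{\bar s_n}$.

By Lemma~\ref{key}(a), $\Th^{P_n}(\lambda,q_n)\notin P_{n'}$. On the other hand
$\lambda\le\beta_n\le\beta_{n'-2}$, so $\Th^{P_{n'}}(\lambda,q_{n'})\in P_{n'}$
by (4). The two theories therefore differ, and Lemma~\ref{key}(b) gives
$\bar s_{n'}\lhd\bar s_n$. \qed{(5)}

As $I$ is infinite, (5) contradicts Lemma~\ref{wf}.
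\qed{(Theorem~\ref{core})}

\noindent\textbf{Proof of Theorem~\ref{main}:} Suppose first that no inner model
has a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$, and let $W=K$. By
Theorem~\ref{core} there is $k>l+1$ such that, for each $n>k$, some club
$C_n\subseteq\omega_n\setminus\omega_{n-1}$ has no $K$-singular member of
cofinality $\omega_l$. Let $D_n$ be the set of limit points of $C_n$ below
$\omega_n$.

Suppose that $\alpha\in D_n$ is singular in $K$ and $\cf(\alpha)\ge\omega_l$. By
the choice of $C_n$, $\cf(\alpha)>\omega_l$. In $K$, choose a club
$C\subseteq\alpha$ of order type $\cf^K(\alpha)$ with $\min C>\cf^K(\alpha)$.
Every limit point of $C$ is singular in $K$. But $C\cap C_n$ is club in $\alpha$,
so it has a limit point of cofinality $\omega_l$. This contradicts the choice of
$C_n$, and proves (a). Each $\alpha\in D_n$ satisfies $\alpha>\omega_2$ and
$|\alpha|=\omega_{n-1}$, so (b) follows from (a) and Theorem~\ref{cover}.

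Now suppose that some inner model $W_0$ has a cardinal $\kappa$ with
$o(\kappa)=\kappa^{++}$. Work in $W_0$, and let $U$ be a normal measure on
$\kappa$ in whose ultrapower $o(\kappa)=\kappa$. Let $(N_0,U_0)$ be the
transitive collapse of a countable elementary substructure of $(H_\chi,U)$, for a
large regular $\chi$. Iterate $N_0$ by $U_0$ and its images through all the
ordinals. The iterates $N_i$ are wellfounded, since they embed into iterates of
$H_\chi$. Let $\kappa_i$ be the critical points.

The structures $(V_{\kappa_i})^{N_i}$ form an elementary chain, and their union
$W$ is an inner model of ZFC in which $o(\kappa_i)=\kappa_i$ for every $i$. Since
$N_0$ is countable, $D_n=\{\kappa_i\mid i<\omega_n\}$ is club in $\omega_n$ for
each $n\ge1$. These sets satisfy (a) and (b).
\qed{(Theorem~\ref{main})}

Theorem~\ref{KW} follows by taking $l=1$ and considering the stationary sets
$D_n\cap\Cof(\omega_{n-2})$. The same sets give its conclusion for any $l$, once
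$n\ge l+2$. In particular, all large $\omega_n$ are Mahlo in $W$.

\begin{remark}\label{exact}\normalfont
Passing to an iterate of $W$ turns the inequality in Theorem~\ref{KW}(i) into an
equality and preserves (ii). We treat the integers $n>k$ in increasing order,
where $k>l+1$.

At stage $n$ the current model $W_n$ has been obtained from $W$ by finitely many
internal iterations, each of length at most $\omega_{n-1}$ and with critical
points below $\omega_{n-1}$. These fix every $W$-inaccessible ordinal above
$\omega_{n-1}$. So in $W_n$ the cardinal $\omega_n$ is inaccessible, and every
$\alpha>\omega_{n-1}$ in $D_n\cap\Cof(\omega_{n-2})$ has order at least
$\omega_{n-2}$.

If no $\kappa\in(\omega_{n-1},\omega_n)$ has larger order in $W_n$, do nothing.
Otherwise choose such a $\kappa$ and a normal measure on it of order
$\omega_{n-2}$, and iterate this measure $\omega_n$ times. The critical points
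form a club in $\omega_n$, and each has order exactly $\omega_{n-2}$ in the
resulting model.

Later stages have critical points above $\omega_n$, and so do not affect these
orders. The direct limit of the $W_n$ is wellfounded, because an inner model of
ZFC is linearly iterable by its normal measures. It is the required model.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} D. Adolf, \emph{Lower consistency bounds for mutual stationarity
with divergent cofinalities and limited covering}, arXiv:1908.01332.

\bibitem{ACW} D. Adolf, S. Cox and P. Welch, \emph{Lower consistency bounds for
mutual stationarity with divergent uncountable cofinalities}, Israel J. Math. 228
(2018); arXiv:1607.04790.

\bibitem{Ba} J. E. Baumgartner, \emph{On the size of closed unbounded sets}, Ann.
Pure Appl. Logic 54 (1991), 195--227.

\bibitem{BN} O. Ben-Neria, \emph{On singular stationarity I (mutual stationarity
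and ideal-based methods)}, Adv. Math. 356 (2019), 106790.

\bibitem{Cox} S. Cox, \emph{Covering theorems for the core model, and an
application to stationary set reflection}, Ann. Pure Appl. Logic 161 (2009),
66--93.

\bibitem{CFM} J. Cummings, M. Foreman and M. Magidor, \emph{Canonical structure
in the universe of set theory: part two}, Ann. Pure Appl. Logic 142 (2006),
55--75.

\bibitem{FM} M. Foreman and M. Magidor, \emph{Mutually stationary sequences of
sets and the non-saturation of the non-stationary ideal on
$P_\kappa(\lambda)$}, Acta Math. 186 (2001), 271--300.

\bibitem{Je} R. B. Jensen, \emph{The fine structure of the constructible
hierarchy}, Ann. Math. Logic 4 (1972), 229--308.

\bibitem{JZ} R. B. Jensen and M. Zeman, \emph{Smooth categories and global
$\square$}, Ann. Pure Appl. Logic 102 (2000), 101--138.

\bibitem{Ko} P. Koepke, \emph{Forcing a mutual stationarity property in
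cofinality $\omega_1$}, Proc. Amer. Math. Soc. 135 (2007), 1523--1533.

\bibitem{KW06} P. Koepke and P. Welch, \emph{On the strength of mutual
stationarity}, in: Set Theory, Trends in Mathematics, Birkh\"auser, 2006.

\bibitem{KW} P. Koepke and P. Welch, \emph{Global square and mutual stationarity
at the $\aleph_n$}, Ann. Pure Appl. Logic 162 (2011). Numbering follows
arXiv:0709.4127.

\bibitem{Mi} W. J. Mitchell, \emph{The covering lemma}, in: Handbook of Set
Theory, Springer, 2010.

\bibitem{MiSc} W. J. Mitchell and E. Schimmerling, \emph{Covering at limit
cardinals of $K$}, J. Math. Log.

\bibitem{MSS} W. J. Mitchell, E. Schimmerling and J. R. Steel, \emph{The covering
lemma up to a Woodin cardinal}, Ann. Pure Appl. Logic 84 (1997), 219--255.

\bibitem{MS} W. J. Mitchell and J. R. Steel, \emph{Fine Structure and Iteration
Trees}, Lecture Notes in Logic 3, Springer, 1994.

\bibitem{Sch} R. Schindler, \emph{More on mutual stationarity},
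arXiv:math/0104072.

\bibitem{SSZ} R. Schindler, J. R. Steel and M. Zeman, \emph{Deconstructing inner
model theory}, J. Symbolic Logic 67 (2002), 721--736.

\bibitem{SZ} R. Schindler and M. Zeman, \emph{Fine structure}, in: Handbook of
Set Theory, Springer, 2010.

\bibitem{Schl} F. Schlutzenberg, \emph{A premouse inheriting strong cardinals
from $V$}, arXiv:1506.04116.

\bibitem{St} J. R. Steel, \emph{An outline of inner model theory}, in: Handbook
of Set Theory, Springer, 2010.

\bibitem{Z} M. Zeman, \emph{Inner Models and Large Cardinals}, de Gruyter, 2002.

\end{thebibliography}

\end{document}
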